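\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Uniqueness in the inverse gravity problem for slowly rotating fluid planets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the exterior gravity field of a single rotating planet in hydrostatic equilibrium determines its interior. We consider smooth densities that increase with depth and everywhere exceed one third of the mean density of the matter below. For a small nonzero angular velocity, we prove that the equatorial radius, the mass and the gravitational moments $J_{2n}$ determine the density. So do the surface and the mass. The density is not assumed to be analytic, nearly constant, or described by finitely many parameters. The proof continues each level surface into the complex domain up to its focal point, where the data yield an \emph{Abel equation} for the difference of two density laws.
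\end{abstract}

\tableofcontents

\section{The model and statement of the results}

We consider a self-gravitating fluid which rotates rigidly about the $x_3$-axis with angular velocity $\om$. The gravitational constant is $1$. The fluid occupies a deformed ball
\begin{equation}
 \Omega=X(B),\qquad X(x)=\ell\,(1+f(x))\,x,
\end{equation}
where $B$ is the unit ball of $\R^3$ and $\ell>0$. The function $f$ is small in the space $\mathcal X$ of even functions on $\overline B\setminus\{0\}$ that have mean zero on each sphere $|x|=a$ and finite norm $\|f\|=\|f\|_\infty+\|\,|x|\nabla f\|_\infty$. The density at the point $X(x)$ is $\rho(|x|)$.

Let $V>0$ be the Newtonian potential of the body. The effective potential is
\begin{equation}
 u=V+\tfrac12\om^2(x_1^2+x_2^2)-u_0 .
\end{equation}
The body is in hydrostatic equilibrium if $u$ is constant on each surface $X(\{|x|=a\})$. We choose $u_0$ so that $u=0$ on $\partial\Omega$. The pressure is then $\int_0^u\rho\,du$.

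For $A>1$, our set of admissible density profiles is
\begin{equation}\label{class}
 \mathcal C(A)=\Big\{\rho\in C^\infty([0,1]):\ \rho(0)\le A,\quad -A\le\rho'\le0,\quad \rho\ge\tfrac13\bar\rho+\tfrac1A\Big\},
\end{equation}
where $\bar\rho(a)=3a^{-3}\int_0^a\rho(b)b^2\,db$. For instance, any smooth nonincreasing profile with $\rho(0)<3\rho(1)$ belongs to some $\mathcal C(A)$.

By a classical result of Lyapunov \cite{Ly}, recalled in Proposition \ref{figure}, there is exactly one small $f$ giving an equilibrium when $\om$ is small. We call this equilibrium the \emph{planet} $(\rho,\ell,\om)$. It is axisymmetric, and outside it
\begin{equation}
 V=\frac Mr\Big(1-\sum_{n\ge1}J_{2n}\Big(\frac{R_e}{r}\Big)^{2n}P_{2n}(\mu)\Big).
\end{equation}
Here $M$ is the mass, $R_e$ the equatorial radius, $\mu$ the sine of the latitude and $P_{2n}$ a Legendre polynomial. The numbers $J_{2n}$ are the gravitational moments. Our main result is the following.

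\begin{thm}\label{main}
For every $A>1$ there is $\om_A>0$ with the following property. Let $0<\om\le\om_A$ and $\rho,\tilde\rho\in\mathcal C(A)$. If the planets $(\rho,\ell,\om)$ and $(\tilde\rho,\tilde\ell,\om)$ satisfy
\begin{equation}
 R_e=\tilde R_e,\qquad M=\tilde M,\qquad J_{2n}=\tilde J_{2n}\quad\text{for all }n\ge1,
\end{equation}
then $\rho=\tilde\rho$ and $\ell=\tilde\ell$.
\end{thm}

\noindent Some comments are in order.

\medskip\noindent\textbf{1.} The theorem is false for $\om=0$, because the field of a spherical body depends only on its mass. Thus an arbitrarily slow rotation restores uniqueness. Only one value of $\om$ is used.

\medskip\noindent\textbf{2.} Since the pressure is determined too, we recover the equation of state over the whole range of pressures in the planet. No analyticity is assumed, so the Taylor series of $\rho$ at the surface does not determine $\rho$. The difference $\rho-\tilde\rho$ could a priori vanish to infinite order at some depth and change sign infinitely often.

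\medskip\noindent\textbf{3.} The constant $1/3$ in (\ref{class}) has a geometric meaning: it makes the curve of focal points constructed in Section \ref{cont} spacelike. Our proof does not cover rapid rotation, density jumps in the interior, or gaseous planets whose density vanishes at the surface. We do not compute $\om_A$.

\medskip
Stokes \cite{St} observed that the surface, the mass and the angular velocity determine the exterior field. Indeed, the difference of two such exterior potentials is harmonic, constant on $\partial\Omega$ and $O(r^{-2})$ at infinity, hence zero. Theorem \ref{main} shows that these data determine the interior as well.

\begin{coro}
Let $0<\om\le\om_A$. Two planets with profiles in $\mathcal C(A)$ and angular velocity $\om$ coincide as soon as they have the same surface and the same mass.
\end{coro}

Without the equilibrium condition the inverse gravity problem is far from unique: one can add to the density the Laplacian of any test function. Whether equilibrium removes this freedom is an old question in the theory of figures. Ledersteger \cite{Le} proposed to build that theory on the exterior potential. The moments $J_{2n}$ are among the main constraints on models of planetary interiors \cite{ZT}. Recent work fits finitely many moments, either with layered models \cite{BH} or with large families of profiles \cite{MF}. We know of no published uniqueness theorem for an infinite-dimensional class of profiles.

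Mathematically, the problem is to recover the nonlinearity in $\Delta u=2\om^2-4\pi\rho(u)$ from the Cauchy data of a single solution. The closest earlier results concern the planar version of this question, which comes from plasma physics. Beretta and Vogelius \cite{BV} treated analytic nonlinearities in domains with corners. Vogelius \cite{Vo} obtained finiteness results for affine nonlinearities in smooth domains. Our boundary is analytic and close to a sphere, and our nonlinearity is merely smooth.

Three known ideas enter the proof. The first is Lewy's integration of an elliptic equation along complex characteristics, the Cauchy--Riemann equations being checked afterwards \cite{Lew}. The second is the role of the characteristic points of a complexified boundary, familiar from the Schwarz potential and the Pompeiu problem \cite{Eb,KL}. The third comes from one-dimensional inverse spectral theory \cite{Si,Ho} and its use for the Steklov problem \cite{DKN}: one goes beyond Taylor series by turning the equality of the data into a Volterra equation for the difference of the coefficients. The main difficulty here is that $\rho(u)$ makes no sense for complex $u$. We therefore continue $u$ only to a real hypersurface of $\C^2$ on which it stays real.

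Section \ref{fig} constructs the planet and describes its level surfaces near the real domain. Section \ref{cont} continues these surfaces up to their focal points. Section \ref{proofs} compares two such continuations and proves Theorem \ref{main}.

\section{The equilibrium figure}\label{fig}

A dilation multiplies lengths by $\ell$ and potentials by $\ell^2$, and changes neither $\rho$ nor $\om$. We therefore take $\ell=1$ in Sections \ref{fig} and \ref{cont}. Unless stated otherwise, $c$, $C$ and the implied constants depend only on $A$, and $\om>0$ is small in terms of $A$. We put $N=1-\mu^2$.

\subsection{Lyapunov's series}

The next proposition is essentially due to Lyapunov \cite{Ly} (see also \cite{Li}), and part (ii) to Clairaut. We give a proof because we need uniform constants.

\begin{prop}\label{figure}
There is $\delta_A>0$ such that, for $\rho\in\mathcal C(A)$ and $\om$ small, exactly one $f\in\mathcal X$ with $\|f\|\le\delta_A$ gives an equilibrium. It has the following properties.
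\begin{enumerate}
\item[(i)] $f=\sum_{k\ge1}\om^{2k}f_k(a,N)$, where $f_k$ is a polynomial of degree at most $k$ in $N$, and $|f_k|+|a\partial_af_k|\le C^k$ for $0\le N\le1$.
\item[(ii)] $f_1=e(a)(N-\frac23)$, with $e\ge c$ and $e'\ge0$.
\item[(iii)] Outside $\Omega$, $V=\sum_{n\ge0}M_nr^{-2n-1}P_{2n}(\mu)$ with $|M_n|\le C(C\om^2)^n$.
\item[(iv)] The value $U(a)$ of $u$ on the level $a$ satisfies $-U'=\frac{4\pi}3a\bar\rho\,(1+O(\om^2))$, and $u$ is smooth on $\overline\Omega\setminus\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\in\mathcal X$ be small and complex-valued. With the bilinear square, $(X(x)-X(y))^2=|x-y|^2(1+O(\|f\|))$. Hence
\[
 W_f(x)=V(X(x))=\int_B\rho(|y|)\det DX(y)\,\big[(X(x)-X(y))^2\big]^{-1/2}dy
\]
is holomorphic in $f$, even in $x$, and has a bounded gradient.

We claim that $|\nabla W_f(x)|\le C|x|$. Write $\rho=\rho(0)+(\rho-\rho(0))$. For both terms, the gravitational field at $X(x)$ vanishes at $x=0$ by parity. For the first term, the divergence theorem turns this field into an integral over $|y|=1$, which is Lipschitz in $x$ for $|x|\le\frac12$. (This identity extends to complex $f$ by analyticity.) The second term is $O(|y|)$, and the kernel of the field varies by $O(|x||y|^{-3})$ between $0$ and $x$ when $|y|\ge2|x|$. The region $|y|\le2|x|$ contributes $O(|x|^2)$. The claim follows.

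Let $\Pi$ subtract spherical means, and let $T$ be a quadratic form, which will be the centrifugal potential. The equilibrium equation is
\begin{equation}\label{eqf}
 |x|^{-2}\,\Pi\big(W_f+(1+f)^2T\big)=0 .
\end{equation}
By the claim, its left side is a bounded holomorphic map from a fixed neighbourhood of $(f,T)=(0,0)$ into $\mathcal X$. Its differential in $f$ at the origin is $-\frac{4\pi}3\bar\rho\,(I-\mathcal K)$, where
\[
 \mathcal Kf(x)=\frac3{a^2\bar\rho(a)}\int_{(0,1]}b^2\,\mathcal S[f(b\,\cdot)](x/b)\,d\nu(b),\qquad a=|x|.
\]
Here $\mathcal S$ is the single layer potential of the unit sphere, with kernel $1/(4\pi|x-y|)$, and $\nu=-\rho'(b)\,db+\rho(1)\delta_1$ is a positive measure. Note that
\[
 \rho(a)=\nu([a,1]),\qquad \bar\rho(a)=\rho(a)+\int_{(0,a)}(b/a)^3\,d\nu(b).
\]

On spherical harmonics of degree $n$, the map $h\mapsto\mathcal Sh(r\,\cdot)$ is multiplication by $\min(r^n,r^{-n-1})/(2n+1)$. Only degrees $n\ge2$ occur. Hence $\mathcal K$ has norm at most $3/5$ on $L^\infty_aL^2(S^2)$. For even $h$ of mean zero, the same map has norm $O(\min(r^2,r^{-3}))$ from $L^2$ to $L^4$, from $L^4$ to $L^\infty$, and from $L^\infty$ to $C^{1/2}$. Also $|\nabla\mathcal Sh(\xi)|\le C\min(|\xi|,|\xi|^{-4})\|h\|_{C^{1/2}}$. So $\mathcal K$ is bounded on $\mathcal X$, and $\mathcal K^4$ maps $L^\infty_aL^2$ into $\mathcal X$. The identity
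\[
 (I-\mathcal K)^{-1}=I+\mathcal K+\mathcal K^2+\mathcal K^3+\mathcal K^4(I-\mathcal K)^{-1}
\]
now bounds the inverse on $\mathcal X$. The implicit function theorem gives a unique small solution of (\ref{eqf}), holomorphic in $T$ on a ball depending only on $A$.

By uniqueness, this solution is equivariant under $O(3)$. Its term of order $k$ in $T$ therefore contains only harmonics of degree at most $2k$. This proves (i). It also shows that
\[
 M_n=\int_B\rho\,\det DX\,|X|^{2n}P_{2n}(\mu)\,dy
\]
vanishes to order $n$ in $\om^2$. As $|M_n|\le C^{n+1}$ on a fixed complex disc, Schwarz's lemma gives (iii).

At first order, (\ref{eqf}) gives $f_1=e(a)(N-\frac23)$ with
\[
 \bar\rho e=\frac35\Big(\int_{(0,a)}(b/a)^5e\,d\nu+\int_{[a,1]}e\,d\nu\Big)+\frac3{8\pi}.
\]
The kernel is positive, so $e\ge3/(8\pi A)$. Differentiating, we find
\[
 \bar\rho e'=3a^{-6}\int_0^ab^3\big(a^2e(a)-b^2e(b)\big)\,d\nu(b).
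\]
Thus $e'$ is bounded near $0$, so $a^2e$ increases there. As long as $a^2e$ increases we have $e'\ge0$, which keeps it increasing. This proves (ii).

Schwarz's lemma gives $\nabla(W_f-W_0)=O(\|f\|\,|x|)$, whence the formula for $U'$. Finally, $\partial\Omega$ is analytic by (i), and the mean radius $a$ of a level set of $u$ is as regular a function of the level as $u$ is. Schauder's estimates, applied repeatedly to $\Delta u=2\om^2-4\pi\rho(a)$, complete the proof of (iv).
\end{proof}

\subsection{Complex coordinates}

Let $R=(x_1^2+x_2^2)^{1/2}$, and put
\[
 z=R+ix_3,\qquad \ze=R-ix_3,\qquad w=z+\ze .
\]
Define the smooth nondecreasing function $g$ on $[0,U(0))$ by $g(U(a))=\pi\rho(a)-\om^2/2$. Inside the planet, Poisson's equation reads
\begin{equation}\label{poisson}
 u_{z\ze}+\frac{u_z+u_\ze}{2w}=-g(u).
\end{equation}
We use the notation
\[
 P=-u_z,\qquad Q=-u_\ze,\qquad s=-u_{z\ze}=g(u)-\frac{P+Q}{2w}.
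\]

The meridian curve of the level $t=U(a)$ is
\begin{equation}\label{param}
 z=r/\lambda,\qquad \ze=r\lambda,\qquad r=a\,(1+f(a,N)),\qquad N=\tfrac14(\lambda+\lambda^{-1})^2,
\end{equation}
with $|\lambda|=1$. A polynomial of degree $k$ bounded by $1$ on $[0,1]$ is bounded by $(C(1+|N|))^k$ on $\C$. So (\ref{param}) is holomorphic for $\frac12<|\lambda|<2\lambda_1$, where
\[
 \lambda_1=\e_0/\om
\]
and $\e_0$ is a small constant depending only on $A$. It will be decreased once more in Lemma \ref{apriori}.

For $|\arg\lambda|<\pi/4$ we can take $z$ as a coordinate on the complexified level and write $\ze=S(z,t)$. We call the set $\mathcal R$ of those $(z,t)$ for which $\frac12<|\lambda|\le\lambda_1$ the \emph{regular zone}. The relation $dt=-P\,dz-Q\,d\ze$ extends $P$ and $Q$ to $\mathcal R$, and there
\begin{equation}\label{PQzone}
 zP=-\tfrac12aU'\,\big(1+O(\om^2|\lambda|^2)\big),\qquad \ze Q=-\tfrac12aU'\,\big(1+O(\om^2|\lambda|^2)\big).
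\end{equation}
In the variables $(a,\lambda)$, equation (\ref{poisson}) expresses the $a$-derivatives of $z,\ze,P,Q$ through quantities holomorphic in $\lambda$. It therefore persists in $\mathcal R$, and Cauchy's inequalities show that $S,P,Q$ are smooth there.

We turn to the exterior. Since $|r^{-2n}P_{2n}(\mu)|\le\min(|z|,|\ze|)^{-2n}$, the series in (iii) converges for $|z|,|\ze|\ge C\om$. This includes the part $t=0$ of $\mathcal R$ if $\e_0$ is small. The function $\chi=\sqrt w\,V$ is symmetric in $z,\ze$ and satisfies
\begin{equation}\label{vac}
 \chi_{z\ze}=-\frac{\chi}{4w^2},\qquad\text{and}\qquad |\chi|\le Cz^{-1/2}\quad\text{for }C\om\le z\le\ze .
\end{equation}
Put $v(R)=\chi(R,R)$. Riemann's formula \cite[Chapter V]{CH} gives
\begin{equation}\label{riemann}
 \chi(z,\ze)=\frac{v(z)+v(\ze)}2+\int_z^\ze k(z,\ze,R)\,v(R)\,dR ,
\end{equation}
where the kernel $k$ is real on $(0,\infty)^3$ and holomorphic near this set. Conversely, (\ref{riemann}) solves the equation in (\ref{vac}) for any $v$.

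On the surface, $u=0$ and $\nabla u$ is continuous. Hence, at $t=0$ and $\ze=S(z,0)$,
\begin{equation}\label{bc}
 \chi=\sqrt w\Big(u_0-\frac{\om^2w^2}8\Big),\qquad Q=\frac{u_0}{2w}-\frac{5\om^2w}{16}-\frac{\chi_\ze}{\sqrt w}.
\end{equation}

\section{Continuation to the focal points}\label{cont}

A \emph{focal point} is a point of a complexified level at which $Q=0$. For a homogeneous spheroid, the $z$-coordinate of the focal point of the surface is the radius of the focal circle. Focal points have $\lambda$ of order $1/\om$, but they lie beyond the regular zone.

\subsection{The characteristic system}

In the variables $(z,t)$, equation (\ref{poisson}) becomes
\begin{equation}\label{system}
 \partial_tS=-\frac1Q,\qquad \partial_tP=-\frac sQ,\qquad \Big(\partial_t-\frac1P\cdot\nabla\Big)Q=-\frac sP ,
\end{equation}
with $\ze=S$ and $s=g(t)-(P+Q)/(2w)$. The variable $t$ is real. The variable $z$ is either real or complex, and $\frac1P\cdot\nabla$ is the derivative along the vector $1/P$ of the $z$-plane.

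We supplement (\ref{system}) with (\ref{riemann}) and (\ref{bc}). The first equation of (\ref{bc}) is a Volterra equation of the second kind for $v$. We take the path in (\ref{riemann}) horizontal until it reaches the region where $v$ is already known. The second equation of (\ref{bc}) is a boundary condition for $Q$.

We call the lines $z=\mathrm{const}$ \emph{$z$-lines}, and the integral curves of $dz/dt=-1/P$ \emph{$\ze$-lines}. The \emph{backward} direction is that of increasing $t$ on $z$-lines and of decreasing $t$ on $\ze$-lines. Both backward families cross $|\lambda|=\lambda_1$ transversally into $\mathcal R$, by (\ref{PQzone}).

A \emph{continuation} is a smooth solution on a set $E$, with $\re P>0$ and $Q\ne0$, which agrees with the known solution in $\mathcal R$ and has the following property. From any point of $E$, the two backward lines stay in $E$ until they reach $\mathcal R$ or $t=0$, and the horizontal ray to the right stays in $E$ until it reaches $\mathcal R$. (For real $z$ the last direction is a positive combination of the first two.)

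\begin{lemma}\label{principle}
A continuation to a given set is unique. It is holomorphic in $z$ in the complex case, and it satisfies $\partial_zS=-P/Q$.

Moreover, let $x_1>0$. Let $E$ be a bounded region whose boundary outside $\mathcal R$ consists of parts of $\{t=0\}$ and $\{\re z=x_1\}$ and of finitely many smooth lateral faces, which may be level sets of $Q$. Suppose that, uniformly in $x\ge x_1$, any continuation to $E\cap\{\re z\ge x\}$ has these two properties:
\begin{enumerate}
\item[(a)] $\re P$ and $|Q|$ are bounded below, $S$ stays close to a compact subset of $(0,\infty)$, and the derivatives of each order are bounded;
\item[(b)] on the lateral faces, both backward lines, and the horizontal direction, point strictly into $E$.
\end{enumerate}
Then there is a continuation to $E$.
\end{lemma}

\begin{proof}
We use successive approximations along characteristics, as in \cite[Chapter V]{CH}, on a slab $x-\delta\le\re z\le x$. Given $Q$, the first two equations of (\ref{system}) are ordinary differential equations on the $z$-lines, with data on $|\lambda|=\lambda_1$. They give $S$ and $P$, and then (\ref{bc}) gives $v$. We obtain a new $Q$ by integrating the third equation along the backward $\ze$-line. After a length $O(\delta)$ this line ends on $\re z=x$, in $\mathcal R$, or on $t=0$. The last case occurs only if $t=O(\delta)$.

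For the difference of two inputs $Q$, let $q_\infty$ be the supremum norm and $q_1$ the supremum over $z$ of the $L^1$ norm in $t$. The corresponding differences of $S$, $P$, $v$ are $O(q_1)$. For the outputs we get
\[
 q_\infty^{\rm new}\le C(q_1+\delta q_\infty),\qquad q_1^{\rm new}\le C\delta\,(q_1+q_\infty).
\]
So the map is a contraction for $q_1+\sqrt\delta\,q_\infty$. The derivatives of the iterates obey linear equations of the same form, and are bounded in the same way. The data are compatible at the corners, since they come from a smooth solution. We thus obtain a unique smooth solution on the slab, with $\delta$ controlled by the bounds in (a).

Near a lateral face we extend the data smoothly, solve, and discard the part outside $E$. By (b), the result does not depend on the extension. Finitely many steps cover $E$.

Next apply $\partial/\partial\bar z$ to (\ref{system}) and (\ref{bc}). The $\bar z$-derivatives of $S,P,Q,v$ satisfy a \emph{homogeneous} linear system of the same form, and they vanish in $\mathcal R$. By the estimate above they vanish everywhere. Finally, $D=Q\,\partial_zS+P$ vanishes in $\mathcal R$ and satisfies $\partial_tD=(\partial_zQ-s)D/(PQ)$. Hence $D=0$.
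\end{proof}

Let $F(z,t)$ be a smooth function on a continuation, holomorphic in $z$ in the complex case. We define its \emph{formal derivatives} by
\[
 F_\ze=-Q\,\partial_tF,\qquad F_z=\partial_zF+\frac PQF_\ze .
\]
Then $dF=F_z\,dz+F_\ze\,dS$, so the two operations commute. The function $u=t$ has $u_z=-P$ and $u_\ze=-Q$, and it solves (\ref{poisson}). In particular $\ze=S$ is constant on $\ze$-lines. From now on, subscripts $z,\ze$ denote formal derivatives. The following bounds do not deteriorate as $Q\to0$.

\begin{lemma}\label{bounds}
Consider a continuation with $\re z\ge x_1>0$ on which $S$ stays close to a compact subset of $(0,\infty)$, $\re P$ is bounded below, and $\int|d\ze|$ is bounded along $z$-lines. Then each formal derivative of $u$ is bounded by a constant depending only on its order, on the planet, and on these bounds.
\end{lemma}

\begin{proof}
The function $\varphi=\sqrt w\,u$ satisfies
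\begin{equation}\label{phi}
 \varphi_{z\ze}=-\sqrt w\,g(u)-\frac{\varphi}{4w^2}.
\end{equation}
Assume that the derivatives of order less than $n$ are bounded. By (\ref{phi}), so are the mixed derivatives of order $n$. The $n$-th derivative of $\varphi$ in $z$ satisfies a linear differential equation along $z$-lines, with bounded coefficients and with data in $\mathcal R$. It is bounded by Gronwall's lemma. The same holds for the $n$-th derivative in $\ze$ along $\ze$-lines, once we bound it at $t=0$.

Let $\mathcal T F=F_\ze-(Q/P)F_z$ be the derivative with respect to $\ze$ along a level. The $n$-th $\ze$-derivative of $\varphi$ differs from $\mathcal T^{n-1}\varphi_\ze$ by terms already bounded. By Gronwall's lemma, the first equation of (\ref{bc}) bounds $v$. Differentiating that equation bounds $\mathcal T^j[v(z)]$ for $j\le n-1$. The second equation of (\ref{bc}) and formula (\ref{riemann}) then bound $\mathcal T^{n-1}Q$.
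\end{proof}

\subsection{The real continuation}

For real $z$ and $\ze$, equation (\ref{poisson}) is a wave equation. On a real continuation with $Q>0$, the function $\ze$ increases as $z$ decreases along a level. We put $\lambda=(\ze/z)^{1/2}$ and consider only $\lambda\ge1$. The set $\lambda=1$ is the equatorial plane of the planet. Define
\[
 \psi=P-Q,\qquad \Psi=\sqrt w\,\psi,\qquad \Xi=\sqrt w\,(zP-\ze Q),\qquad \theta=\Xi/\Psi .
\]
The functions $\psi=u_\ze-u_z$ and $zP-\ze Q=\ze u_\ze-zu_z$ are the derivatives of $u$ along a translation and a rotation. Differentiating (\ref{poisson}), we get
\begin{equation}\label{lin}
 \Psi_{z\ze}=-\Big(g'+\frac1{4w^2}\Big)\Psi,\qquad \Xi_{z\ze}=-\Big(g'-\frac3{4w^2}\Big)\Xi .
\end{equation}
The term $g'$ drops out of the equations for the quotient:
\begin{equation}\label{theta}
 (\Psi\theta_z)_\ze=-\Psi_z\theta_\ze+\frac\Xi{w^2},\qquad (\Psi\theta_\ze)_z=-\Psi_\ze\theta_z+\frac\Xi{w^2}.
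\end{equation}
Write $Q'=\mathcal TQ=Q_\ze-sQ/P$. A direct computation gives
\begin{equation}\label{curv}
 \psi^2\theta_\ze=-Q\psi-(\ze-z)PQ' .
\end{equation}

\begin{lemma}\label{apriori}
On every real continuation with $Q>0$, the following hold at all points where $\lambda\ge\lambda_1$:
\[
 cw\le P\le Cw,\qquad Q\le zP/\ze,\qquad s\ge c,\qquad \theta_\ze\ge c\,\om^2,\qquad z\ge c\,\om^2\ze .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the regular zone.} Along a level $dz/d\ze=-Q/P$, so $\theta=d(z\ze)/dw$. Since $z\ze=r^2$ and $w=2r\sqrt N$, we find
\[
 \theta=w\eta,\qquad \eta=\frac{\partial_Nf}{1+f+2N\partial_Nf}.
\]
By Proposition \ref{figure},
\[
 \eta=\om^2e+O(\om^4N),\qquad a\partial_a\eta=\om^2ae'+O(\om^4N),\qquad N\partial_N\eta=O(\om^4N).
\]
Moreover $0<\ze a_\ze/a\le C$ by (\ref{PQzone}), $|\ze N_\ze|\le CN$, and $\om^2N\le\e_0^2$. As $e\ge c$ and $e'\ge0$, we can fix $\e_0$ so that
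\begin{equation}\label{start}
 \theta\ge c\,\om^2w,\qquad \theta_\ze\ge c\,\om^2\qquad\text{for }1\le\lambda\le\lambda_1 .
\end{equation}
Also $\psi=P\,dw/d\ze>0$ for $1<\lambda\le\lambda_1$, and $\Psi\ge c\,\ze^{3/2}$ for $\lambda=\lambda_1$.

We now argue by continuity as $z$ decreases. Assume that on $\{z\ge x,\ \lambda>1\}$ we have $\psi>0$ and $\theta_\ze>0$, and that $S(z,0)\le C_*/\om$. Here $C_*$ is a large constant depending only on $A$. We shall improve these three inequalities.

\medskip
\emph{Step 2: bounds for $P$ and $s$.} Integrating $\theta_\ze>0$ from the equatorial plane gives $\Xi>0$. Thus $Q<zP/\ze$ and $\psi>(1-z/\ze)P$. By (\ref{curv}), $Q+\ze Q'<0$, so $\ze Q$ decreases along each level. By (\ref{PQzone}) at $\lambda=1$, it follows that $\ze Q\le-\frac12aU'(1+C\om^2)$.

Along a $z$-line we therefore have
\[
 \frac{d\log\ze}{da}=\frac{-U'}{\ze Q}\ge\frac{2-C\om^2}a,\qquad\text{so}\qquad \ze(b)\le(b/a)^{2-C\om^2}\ze(a)\quad\text{for }b\le a .
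\]
Along the same line,
\begin{equation}\label{Pode}
 (\sqrt wP)_\ze=\sqrt w\,g-\frac Q{2\sqrt w},
\end{equation}
and $\sqrt wP=O(z^{3/2})$ at $\lambda=1$. Drop the last term of (\ref{Pode}) and integrate by parts. This gives
\[
 \frac Pw\le\frac{2\pi}3\Big(\rho(a)+\int_{(0,a)}(b/a)^3d\nu(b)\Big)+C\Big(\om^2+\frac z\ze\Big)=\frac{2\pi}3\bar\rho(a)+C\Big(\om^2+\frac z\ze\Big).
\]
In particular $Q\le Cz$, and then (\ref{Pode}) gives $P\ge cw-Cz$. For $\lambda\ge\lambda_1$ we have $z/\ze\le C\om^2$, so $P$ and $\psi$ are comparable to $w$. By (\ref{class}),
\[
 s\ge\pi\big(\rho-\tfrac13\bar\rho\big)-C\om^2\ge c .
\]

\medskip
\emph{Step 3: two signs.} On $\lambda=1$ we have $\Psi=0$ and $\Psi_z\le0$. By (\ref{lin}) and $g'\ge0$, the function $\Psi_z$ decreases along $z$-lines, so $\Psi_z\le0$ everywhere. The first equation of (\ref{theta}) then gives $\theta_z\ge0$. Next, $Q'<0$ implies that, for $\lambda\ge\lambda_1$,
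\[
 \frac{\Psi_\ze}{\sqrt w}=g-\frac Qw-Q'-\frac{sQ}P\ge g-C\om^2>0 .
\]

\medskip
\emph{Step 4: the surface.} Let $z_1$ be the value of $z$ at $t=0$, $\lambda=\lambda_1$. It is comparable to $\om$. Consider the exterior region
\[
 x\le z\le z_1,\qquad S(z,0)\le\ze\le C_*/\om ,
\]
where $\ze$ is comparable to $1/\om$. Let $m_0$ be the supremum of $|\chi|$ there. By (\ref{vac}),
\[
 \chi_\ze(z,\ze)=\chi_\ze(\ze,\ze)+\int_z^\ze\frac{\chi(z',\ze)}{4(z'+\ze)^2}\,dz'=O(\om^{3/2}+\om^3m_0).
\]
Integrating in $\ze$ from the surface and using (\ref{bc}), we get $m_0\le C\om^{-1/2}+C\om^2m_0$. Hence $\chi=O(\om^{-1/2})$ and $\chi_\ze=O(\om^{3/2})$. Differentiating the last display gives $\chi_{\ze\ze}=O(\om^{5/2})$.

Since $dz/d\ze=O(\om^2)$ on the surface, (\ref{bc}) now yields
\[
 Q=\frac{u_0}{2\ze}-\frac{5\om^2\ze}{16}+O(\om^2),\qquad Q'=-\frac{u_0}{2\ze^2}-\frac{5\om^2}{16}+O(\om^3).
\]
As $Q>0$, we have $\om^2\ze^2\le\frac85u_0+O(\om)$. This improves the bound $C_*/\om$, if $C_*$ was chosen large. By (\ref{curv}),
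\[
 \psi^2\theta_\ze/P=\tfrac58\om^2\ze+O(\om^2).
\]
Thus $\Psi\theta_\ze\ge c\,\om^2\ze^{3/2}$ on the surface for $\lambda\ge\lambda_1$.

\medskip
\emph{Step 5: the interior.} From a point with $\lambda\ge\lambda_1$, the backward $\ze$-line reaches the surface or $\lambda=\lambda_1$. At that end $\Psi\theta_\ze\ge c\,\om^2\ze^{3/2}$, by Step 4 or Step 1. Along the line we have $z\le\ze/\lambda_1^2$. By (\ref{theta}) and Step 3,
\[
 (\Psi\theta_\ze)_z\le\Xi/w^2\le Cz\,\ze^{-1/2}.
\]
Hence $\Psi\theta_\ze\ge(c\,\om^2-C\om^4)\ze^{3/2}$ at the given point, and $\theta_\ze\ge c\,\om^2$. This closes the continuity argument.

Finally, integration along $z$-lines and (\ref{start}) give $\theta\ge c\,\om^2\ze$, while $\theta\le z$ because $Q>0$.
\end{proof}

From now on the planet and $\om$ are fixed, and constants may depend on them.

\begin{prop}\label{real}
There is a smooth positive function $\gamma$ on $[0,U(0))$ such that the solution has a real continuation to $z>\gamma(t)$, with $Q>0$. All formal derivatives of $u$ extend continuously to $z=\gamma(t)$. At that point,
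\begin{equation}\label{focal}
 Q=0,\qquad P>0,\qquad s>0,\qquad u_{\ze\ze}>0,\qquad \gamma'=-1/P .
\end{equation}
\end{prop}

\begin{proof}
Fix $x_1>0$ and work in $z\ge x_1$. By Lemma \ref{apriori}, $\ze$ is bounded, so Lemma \ref{bounds} applies. We can rewrite (\ref{curv}) as
\[
 \psi^2\theta_\ze=-Q\psi+(\ze-z)(sQ-PQ_\ze).
\]
So $-Q_\ze=u_{\ze\ze}$ is bounded below by a positive constant wherever $Q$ is small. Also $Q_z=s\ge c$. Thus $Q$ increases strictly along both backward lines at such points.

Lemma \ref{principle} therefore gives a continuation to $\{Q\ge\kappa\}$ for each small $\kappa>0$. Let $\kappa\to0$, and then $x_1\to0$. Along a level, $\ze$ increases and $z\ge c\,\om^2\ze$. Hence the level ends at some $z=\gamma(t)>0$, where $Q\to0$. All derivatives are bounded and $Q_\ze\ne0$ there, so these endpoints form a smooth curve. On this curve $dt=-P\,dz$, which gives the formula for $\gamma'$.
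\end{proof}

\subsection{The complex continuation}

On the level $t$ we use the coordinate
\[
 \sigma=\sqrt{z-\gamma(t)},\qquad \re\sigma>0 .
\]
The imaginary $\sigma$-axis corresponds to the two sides of the slit $z<\gamma(t)$. We need to reach this slit.

\begin{prop}\label{complex}
Let $t_1<U(0)$. There is $\beta>0$ such that, for $0\le t\le t_1$, the real continuation extends holomorphically to $\{\re\sigma>0,\ |\im\sigma|<\beta\}$, from $\mathcal R$ up to the slit. On this set all formal derivatives of $u$ are bounded, and $Q/\sigma$ is bounded away from zero and Lipschitz in $\sigma$. Backward $\ze$-lines do not meet the slit.
\end{prop}

\begin{proof}
Put $x_1=\gamma(t_1)/2$. We apply Lemma \ref{principle} to the regions
\[
 E_\e=\big\{\re z\ge x_1,\quad \re\sigma\ge\e,\quad |\im\sigma|\le\beta e^{L\re z}\big\},
\]
cut off inside $\mathcal R$. The constants $L$ and $\beta$ will not depend on the small parameter $\e>0$. Only a compact set of levels is involved.

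Along a level, $\partial_\sigma F=2\sigma F_z+F_\ze\,\partial_\sigma S$ and $\partial_\sigma S=-2\sigma P/Q$. In particular,
\begin{equation}\label{Qsq}
 Q^2=\int_0^\sigma4\sigma'\,Y\,d\sigma',\qquad Y=Pu_{\ze\ze}+sQ .
\end{equation}
By (\ref{focal}), $Y>0$ at $\sigma=0$. So the real continuation satisfies $P\ge c_0$ and $Q\ge c_0\sigma$ for some $c_0>0$.

Suppose that a continuation to $E_\e\cap\{\re z\ge x\}$ satisfies
\begin{equation}\label{boot}
 \re P\ge c_0/2,\qquad |Q|\ge c_0|\sigma|/2,\qquad |S(\sigma)-S(\re\sigma)|\le\eta_0 ,
\end{equation}
where $\eta_0$ is small and fixed. By uniqueness it coincides with the real continuation for real $\sigma$. Along $z$-lines,
\[
 \int|d\ze|\le C\int|z-\gamma(t)|^{-1/2}dt\le C .
\]
So Lemma \ref{bounds} bounds all formal derivatives, independently of $\e$, $x$, $L$ and $\beta$, provided $\beta e^{L\re z}$ is small. They are Lipschitz in $\sigma$, because $\partial_\sigma S$ is bounded.

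The vertical segment from $\sigma$ to $\re\sigma$ lies in $E_\e\cap\{\re z\ge x\}$. So (\ref{Qsq}) holds along the path that follows the real axis and then this segment. As $Y$ is Lipschitz, $Q^2/\sigma^2$ is Lipschitz. Comparing with the point $\re\sigma$, we obtain (\ref{boot}) with better constants if $\beta e^{L\re z}$ is small. It also follows that $Q/\sigma$ and $\partial_\sigma S$ are Lipschitz. This gives (a).

We check (b). Along a backward $z$-line, $\sigma^2$ increases by real amounts. So $\re\sigma$ increases and $|\im\sigma|$ decreases, while $\re z$ is constant. The same monotonicity holds along horizontal rays, where $\re z$ increases. Along a backward $\ze$-line, parametrized by $-t$, the velocity of $\sigma$ is
\[
 \Lambda(\sigma)=\frac1{2\sigma}\Big(\frac1{P(\sigma)}-\frac1{P(0)}\Big).
\]
Since $\partial_\sigma P=2\sigma P_z+s\,\partial_\sigma S$ is Lipschitz, so is $\Lambda$. It is real for real $\sigma$, so $|\im\Lambda|\le C|\im\sigma|$. Meanwhile $\re z$ increases at a rate bounded below. Hence the line enters $E_\e$ through the faces $|\im\sigma|=\beta e^{L\re z}$ if $L$ is large. Finally,
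\[
 \Lambda(0)=-\frac{s\,\partial_\sigma S}{2P^2}>0 ,
\]
because $s>0$ and $\partial_\sigma S<0$ at the focal point. So the line also enters through the face $\re\sigma=\e$ if $\beta$ and $\e$ are small.

We fix $L$ and then $\beta$. By continuity in $x$, (\ref{boot}) persists, and Lemma \ref{principle} gives a continuation to $E_\e$. Letting $\e\to0$ proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

We return to the original units. Tildes refer to the second planet.

\subsection{Reduction to a focal point}

The two Newtonian potentials agree near infinity, hence outside $\Omega\cup\tilde\Omega$. The equators coincide, so $u_0=\tilde u_0$ and $u=\tilde u$ outside $\Omega\cup\tilde\Omega$. Both effective potentials decrease strictly along rays in a fixed shell outside their planet. Hence $\partial\Omega=\partial\tilde\Omega$, and $u,\tilde u$ have the same Cauchy data on this surface.

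Let $t_0\ge0$ be the largest number such that $g$ and $\tilde g$ are defined and equal on $[0,t_0)$. Where both potentials lie in this interval, $|\Delta(u-\tilde u)|\le C|u-\tilde u|$ locally. Unique continuation, applied across the successive level surfaces, gives $u=\tilde u$ on $\{0\le u\le t_0\}$.

If $t_0$ is the central value of $u$ or of $\tilde u$, then $u=\tilde u$ in $\Omega$, and the theorem follows. Assume that it is not. Then the two planets share the level surface $t_0$ and the gradient of the potential on it. By Propositions \ref{real} and \ref{complex} and the identity theorem,
\begin{equation}\label{same}
 \gamma(t_0)=\tilde\gamma(t_0),\qquad (S,P,Q)=(\tilde S,\tilde P,\tilde Q)\quad\text{on the level }t_0\text{, up to the slit.}
\end{equation}
For small $\delta>0$, set
\[
 h=g-\tilde g,\qquad H(t)=\int_{t_0}^th,\qquad m=\sup_{t_0\le t\le t_0+\delta}|H(t)| .
\]
We shall prove that $m\le C\delta m$, with $C$ independent of $\delta$. Then $g=\tilde g$ on $[t_0,t_0+\delta]$ for small $\delta$, which contradicts the definition of $t_0$.

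\subsection{Comparison of the two continuations}

Let $\mathcal M\subset\C^2$ be the closure of the set of points $(z,S(z,t))$ with $t\ge t_0$, $\re\sigma>0$, and $t-t_0$ and $|\sigma|$ small. Define $\tilde{\mathcal M}$ in the same way. These two hypersurfaces with boundary need not coincide, so we first extend the potentials off them.

The map $(\sigma,t)\mapsto(z,S)$ is bi-Lipschitz. Indeed, its $\sigma$-derivative is close to a constant vector $(0,\partial_\sigma S)\ne0$. Its $t$-derivative is $(\gamma',-(1+\gamma'P)/Q)$, which is bounded and has $\gamma'\ne0$. So any two points of $\mathcal M$ are joined in $\mathcal M$ by a path of length comparable to their distance.

Along such paths, $dF=F_z\,dz+F_\ze\,d\ze$ for every formal derivative $F$ of $u$, and all of these are bounded. Taylor's formula therefore holds on $\mathcal M$ to every order. By Whitney's extension theorem \cite{Wh}, $u$ extends to a smooth function on $\C^2$ whose Taylor series at each point of $\mathcal M$ is the holomorphic series given by the formal derivatives. Averaging, we may assume that $u(\bar z,\bar\ze)=\overline{u(z,\ze)}$.

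Extend $g$ to a smooth function on $\C$ whose $\bar\partial$ vanishes to infinite order on $\R$. Then $\bar\partial u$ and the error in (\ref{phi}) vanish to infinite order on $\mathcal M$. Subscripts $z,\ze$ now denote the complex derivatives of the extension. We do the same for $\tilde u$.

Since $u_z\ne0$, the equation $u=t$ defines a smooth graph $z=Z(\ze,t)$. Let $\ze_*(t)$ be the value of $\ze$ at the focal point. The Taylor series of $Z(\cdot,t)$ at $\ze_*(t)$ is holomorphic. By (\ref{focal}), we can thus write
\begin{equation}\label{fold}
 Z(\ze,t)-\gamma(t)=\sigma(\ze,t)^2,\qquad \sigma(\ze,t)=(\ze_*(t)-\ze)\,\alpha(\ze,t),
\end{equation}
where $\alpha$ is smooth, and positive for real $\ze$. So $\sigma$ is a smooth coordinate on the extended level, in which $\mathcal M$ is given by $\re\sigma\ge0$. In particular, $S$ is a smooth function of $(\sigma,t)$ up to the slit. The same holds for the second planet.

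Fix $C_0\ge\sup1/|P|$, and let $\mathcal M_\delta$ be the part of $\mathcal M$ where
\[
 t_0\le t\le t_0+\delta,\qquad |z-\gamma(t_0)|\le C_0\big(2\delta-(t-t_0)\big).
\]
It contains the focal points of these levels. From any of its points we can follow the $z$-line and the $\ze$-line, with $t$ decreasing, down to the level $t_0$ without leaving $\mathcal M_\delta$. On the slit, these lines are understood as limits. Their lengths in $\C^2$ are $O(\sqrt\delta)$ and $O(\delta)$ respectively. Put
\[
 \Phi=\sqrt w\,(u-\tilde u),\qquad \e=\sup_{\mathcal M_\delta}\big(|\Phi|+|\Phi_\ze|\big).
\]
By (\ref{same}), $\Phi=\Phi_z=\Phi_\ze=0$ on the level $t_0$. In particular $\e\to0$ as $\delta\to0$.

\begin{lemma}\label{compare}
For $\delta$ small, $\e\le Cm$. Moreover, on $\mathcal M_\delta$,
\begin{equation}\label{diff}
 \Phi_{z\ze}=-\sqrt w\,h(t)+O(\e),\qquad |\bar\partial\Phi|+|\bar\partial\Phi_z|+|\bar\partial\Phi_\ze|=O(\e).
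\end{equation}
\end{lemma}

\begin{proof}
We first show that $\mathcal M_\delta$ lies within distance $C\sqrt\e$ of $\tilde{\mathcal M}$. At a point $(z,\ze)$ of $\mathcal M_\delta$ of level $t$, we have $\tilde u=t+O(\e)$. Hence $z=\tilde Z(\ze,t)+O(\e)$. At the focal point we also have $\tilde u_\ze=O(\e)$. By (\ref{fold}) for the second planet, it follows that
\[
 \tilde\ze_*(t)-\ze_*(t)=O(\e),\qquad \tilde\gamma(t)-\gamma(t)=O(\e).
\]
So $\tilde\sigma^2=\sigma^2+O(\e)$, where both functions are evaluated at $(\ze,t)$.

If $|\sigma|\le\sqrt\e$, then $|\tilde\sigma|\le C\sqrt\e$. If $|\sigma|\ge\sqrt\e$, then $\tilde\sigma/\sigma$ has positive real part by (\ref{fold}), so $|\tilde\sigma-\sigma|\le C\e/|\sigma|\le C\sqrt\e$. In both cases $\re\tilde\sigma\ge-C\sqrt\e$, which proves the distance estimate.

Functions that vanish to infinite order on $\tilde{\mathcal M}$ are therefore $O(\e)$ on $\mathcal M_\delta$. Subtracting the two equations (\ref{phi}), and using $\tilde g(\tilde u)=\tilde g(t)+O(\e)$, we obtain (\ref{diff}).

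Now integrate (\ref{diff}) along a $\ze$-line, on which $dz=-dt/P$:
\[
 \Phi_\ze=\int_{t_0}^th\,\frac{\sqrt w}P\,dt'+O(\delta\e).
\]
The factor $\sqrt w/P$ is Lipschitz along this line, because $P_z$ is bounded. An integration by parts gives $|\Phi_\ze|\le Cm+C\delta\e$. Integrating along a $z$-line, we also get $|\Phi|\le C\sqrt\delta\,\e$. Thus $\e\le Cm+C\sqrt\delta\,\e$, and the lemma follows.
\end{proof}

\subsection{An Abel equation}

Let $t_0<\tau\le t_0+\delta$. We follow the $z$-line $z=\gamma(\tau)$ along the upper side of the slits:
\[
 \sigma=i\sqrt{\gamma(t)-\gamma(\tau)},\qquad t_0\le t\le\tau .
\]
This line starts on the level $t_0$, where $\Phi_z=0$. It ends at the focal point of the level $\tau$. That point is real, so $\Phi_z$ is \emph{real} there.

Put $\Theta=\frac23w^{3/2}$, so that $d\Theta=\sqrt w\,d\ze$ along the line. We integrate (\ref{diff}) and take imaginary parts. By Lemma \ref{compare},
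\begin{equation}\label{imag}
 \int_{t_0}^\tau h(t)\,\frac d{dt}\im\Theta\,dt=O(\sqrt\delta\,m).
\end{equation}

The function $\Theta$ is smooth in $(\sigma,t)$ up to the slit, and $\Theta(\bar\sigma,t)=\overline{\Theta(\sigma,t)}$. Hence $\im\Theta(iy,t)$ is a smooth odd function of $y$, and equals $y$ times a smooth function of $(y^2,t)$. Its $y$-derivative at $y=0$ is $\sqrt w\,\partial_\sigma S\ne0$. Since $\gamma'<0$, (\ref{imag}) takes the form
\begin{equation}\label{abel}
 \int_{t_0}^\tau\frac{G(\tau,t)}{\sqrt{\tau-t}}\,h(t)\,dt=O(\sqrt\delta\,m),
\end{equation}
where $G$ is smooth, independent of $\delta$, and $G(t,t)\ne0$.

Let $t_0<y\le t_0+\delta$. Multiply (\ref{abel}) by $(y-\tau)^{-1/2}$ and integrate over $t_0<\tau<y$. We obtain
\[
 \int_{t_0}^yG_1(y,t)\,h(t)\,dt=O(\delta m),\qquad G_1(y,t)=\int_0^1\frac{G(t+r(y-t),t)}{\sqrt{r(1-r)}}\,dr .
\]
The kernel $G_1$ is smooth, and $G_1(y,y)=\pi G(y,y)$ is bounded away from zero. An integration by parts gives
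\[
 G_1(y,y)H(y)=\int_{t_0}^y\partial_tG_1(y,t)\,H(t)\,dt+O(\delta m)=O(\delta m).
\]
Taking the supremum over $y$, we find $m\le C\delta m$, which is the required contradiction.

Therefore $u=\tilde u$ in $\Omega$, and the two planets have the same density at every point. The mean radius of the level $a$ is $\ell a$, so $\ell=\tilde\ell$ and $\rho=\tilde\rho$. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BH} B. Basillais, J.-M. Hur\'e, \emph{Nested spheroidal figures of equilibrium III. Connection with the gravitational moments $J_{2n}$}, arXiv:2301.10469.

\bibitem{BV} E. Beretta, M. Vogelius, \emph{An inverse problem originating from magnetohydrodynamics}, Arch. Rational Mech. Anal. 115 (1991), 137--152; Part III, Asymptotic Anal. 11 (1995), 289--315.

\bibitem{CH} R. Courant, D. Hilbert, \emph{Methods of Mathematical Physics, Vol. II}, Interscience, 1962.

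\bibitem{DKN} T. Daud\'e, N. Kamran, F. Nicoleau, \emph{Stability in the inverse Steklov problem on warped product Riemannian manifolds}, J. Geom. Anal. 31 (2021), 1821--1854.

\bibitem{Eb} P. Ebenfelt, \emph{Propagation of singularities from singular and infinite points in certain complex-analytic Cauchy problems and an application to the Pompeiu problem}, Duke Math. J. 73 (1994), 561--582.

\bibitem{Ho} M. Horv\'ath, \emph{Inverse scattering with fixed energy and an inverse eigenvalue problem on the half-line}, Trans. Amer. Math. Soc. 358 (2006), 5161--5177.

\bibitem{KL} D. Khavinson, E. Lundberg, \emph{Linear Holomorphic Partial Differential Equations and Classical Potential Theory}, Math. Surveys Monogr. 232, AMS, 2018.

\bibitem{Le} K. Ledersteger, \emph{Zur Begr\"undung einer Theorie der hydrostatischen Gleichgewichtsfiguren auf dem Au{\ss}enraumpotential}, Sitzungsber. Bayer. Akad. Wiss., Math.-Naturwiss. Kl., 1962.

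\bibitem{Lew} H. Lewy, \emph{Neuer Beweis des analytischen Charakters der L\"osungen elliptischer Differentialgleichungen}, Math. Ann. 101 (1929), 609--619.

\bibitem{Li} L. Lichtenstein, \emph{Gleichgewichtsfiguren rotierender Fl\"ussigkeiten}, Springer, 1933.

\bibitem{Ly} A. Lyapunov, \emph{Recherches dans la th\'eorie de la figure des corps c\'elestes}, M\'em. Acad. Imp. Sci. St.-P\'etersbourg (8) 14 (1903).

\bibitem{MF} N. Movshovitz, J. Fortney, \emph{The promise and limitations of precision gravity: application to the interior structure of Uranus and Neptune}, arXiv:2203.13221.

\bibitem{Si} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. 150 (1999), 1029--1057.

\bibitem{St} G. G. Stokes, \emph{On the variation of gravity at the surface of the Earth}, Trans. Cambridge Philos. Soc. 8 (1849), 672--695.

\bibitem{Vo} M. Vogelius, \emph{An inverse problem for the equation $\Delta u=-cu-d$}, Ann. Inst. Fourier 44 (1994), 1181--1209.

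\bibitem{Wh} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\bibitem{ZT} V. N. Zharkov, V. P. Trubitsyn, \emph{Physics of Planetary Interiors}, Pachart, 1978.

\end{thebibliography}

\end{document}
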